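\documentclass[12pt,fleqn,a4paper]{article}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\xx}{{\mathbf x}}
\newcommand{\yy}{{\mathbf y}}
\newcommand{\scap}[2]{\langle#1; #2\rangle}
\newcommand{\dee}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The degenerate C.~Neumann system: \\
       convexity and the Hessian of the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
The energy of the C.~Neumann system on $S^n$ is a function of the angular
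momenta $J_\sigma$ in the $\ell+1$ eigenspaces of the potential and of $\ell$
further actions $I_i$. Dullin and Han{\ss}mann studied this function at $I=0$
and proved that the image of the Energy--Casimir mapping is convex for large
energy. We compute the Hessian with respect to all the actions. It is diagonal
in the branch points of the spectral curve, with alternating signs.

It follows that the Kolmogorov condition holds at every regular value of the
Neumann system, for every $n$, and on all generic tori for arbitrary
multiplicities. The frequency mapping is a diffeomorphism on each chamber.
We also find the exact range of convexity. The image of the Casimirs is convex
at every energy. When all eigenvalues are multiple, it stays convex after
adjoining some of the $I_i$ if and only if $\ell=1$ and the energy does not
exceed the maximum of the potential.
\end{abstract}

\section{Introduction}

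A particle on $S^n$ in a quadratic potential is integrable in every dimension.
Moser~\cite{Moser} gave an account of this C.~Neumann system and of its
relation to finite-gap potentials, and its actions were studied by Dullin,
Richter, Veselov and Waalkens~\cite{DRVW}. The system is called degenerate if
some of the eigenvalues $b_0<\dots<b_\ell$ of the potential are multiple.
Liu~\cite{Liu} showed that it is then still integrable.

Dullin and Han{\ss}mann~\cite{DH} reduced the degenerate system by its symmetry
group. The total angular momenta $J_\sigma$ in the eigenspaces become Casimirs,
and the reduced system has $\ell$ further actions $I_i$. Their paper culminates
in a convexity theorem \cite[Theorems 6.2 and 6.3]{DH}: for sufficiently large
energy the image of $(H,J)$ is convex, and its slices of constant energy
approach a polyhedron. The proof shows that the energy of the relative
equilibria, that is $H(J,I)$ at $I=0$, has a positive semi-definite Hessian of
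rank one.

Much less is known about the Hessian of $H$ on the other tori, where its
invertibility is the Kolmogorov condition of KAM theory.
Kn\"orrer~\cite{Knoerrer} established this condition almost everywhere near
certain hyperbolic singular fibres, and Zung~\cite{Zung} everywhere near
non-degenerate hyperbolic fibres of any corank. Global verifications, such as
that of Horozov~\cite{Horozov} for the spherical pendulum, rest on a detailed
study of abelian integrals. Whether the condition holds at all regular values
of the Neumann system is recorded as an open question in the introduction
of~\cite{DH}.

Our main result, Theorem~\ref{thm:main}, determines the Hessian on all Liouville
tori and on the lower dimensional tori where some of the $I_i$ vanish. In terms
of the branch points $e_0\le\dots\le e_{2\ell}$ of the spectral curve it reads
\begin{displaymath}
   \Hess H = -\frac14\sum_k \frac{P(e_k)}{A(e_k)}\,\dee e_k^2 \,,
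\end{displaymath}
where $A=\prod(z-b_\sigma)$ and $P$ is the numerator of the normalised
differential of the second kind. Each simple branch point that is free to move
contributes a square with sign $(-1)^k$, and a double branch point contributes
nothing. At a relative equilibrium only $e_0$ is simple, which is the case
computed in~\cite{DH}. After fixing the setting in Section~\ref{sec:neumann} we
prove the formula in Section~\ref{sec:hessian}.

In Section~\ref{sec:nondeg} we answer the question above in the affirmative and
give the signature of the Hessian. For distinct eigenvalues the number of
positive squares is the number of negative Uhlenbeck integrals. We show that
the frequency mapping is injective on each chamber, and that the iso-energetic
condition holds throughout a chamber exactly when the Hessian is definite there.
Section~\ref{sec:convexity} returns to convexity. We first remove the
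restriction on the energy, for all multiplicities. This step is elementary and
close to \cite[Lemma~4.8]{DH}. We then use the Hessian to decide, in the setting
of \cite[Section~6.2]{DH}, for which energies and which sets of further actions
the convexity theorem remains true.

The method comes from finite-gap theory. The function $\theta$ below is the
quasi-momentum of Marchenko and Ostrovskii~\cite{MO}. That variations of
normalised differentials become diagonal in the branch points is the basis of
the work of Flaschka, Forest and McLaughlin~\cite{FFM} and of Dubrovin and
Novikov~\cite{DN} on the Whitham equations. The position of the zeros of $P$
enters the proof of Krichever's non-degeneracy theorem by Bikbaev and
Kuksin~\cite{BK}, which Henrici and Kappeler~\cite{HK} adapted to prove
convexity for the Toda lattice. A diagonal congruence for the Hessian of the KdV
Hamiltonian appears in Huang~\cite[Proposition~A.4]{Huang}. Dragovi\'c and
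Radnovi\'c~\cite{DR} proved injectivity of the frequency mapping for ellipsoidal
billiards, and Dragovi\'c and Shramchenko~\cite{DS} studied isoperiodic
deformations of Neumann systems.

\section{The Neumann System}
\label{sec:neumann}

Let the eigenvalues $b_0<\dots<b_\ell$, $\ell\ge1$, have multiplicities
$m_\sigma\ge1$ with sum $n+1$. Split $\xx,\yy\in\R^{n+1}$ into blocks
$\xx_\sigma,\yy_\sigma\in\R^{m_\sigma}$. On
$T^*S^n=\{\|\xx\|=1,\ \scap{\xx}{\yy}=0\}$ the Hamiltonian and the Casimirs are
\begin{displaymath}
   H=\frac12\sum_{\sigma=0}^{\ell}
   \left(\|\yy_\sigma\|^2+b_\sigma\|\xx_\sigma\|^2\right), \qquad
   J_\sigma=\sqrt{\|\xx_\sigma\|^2\|\yy_\sigma\|^2
   -\scap{\xx_\sigma}{\yy_\sigma}^2} \,.
\end{displaymath}
Note that $J_\sigma\equiv0$ if $m_\sigma=1$. Throughout, $\sigma,\tau$ run from
$0$ to $\ell$, the index $i$ from $1$ to $\ell$, and $k$ from $0$ to $2\ell$.

\subsection{Integrals and branch points}

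Put $A(z)=\prod(z-b_\sigma)$ and
\begin{displaymath}
   f=\sum\frac{\|\xx_\sigma\|^2}{z-b_\sigma}\,,\qquad
   g=\sum\frac{\scap{\xx_\sigma}{\yy_\sigma}}{z-b_\sigma}\,,\qquad
   w=1+\sum\frac{\|\yy_\sigma\|^2}{z-b_\sigma}\,.
\end{displaymath}
The generating function of the integrals is
\begin{equation}\label{eqn:Phi}
   \Phi(z)=fw-g^2=\sum_{\sigma=0}^{\ell}\left(\frac{F_\sigma}{z-b_\sigma}
   +\frac{J_\sigma^2}{(z-b_\sigma)^2}\right)=\frac{R(z)}{A(z)^2}\,,
\end{equation}
where
\begin{displaymath}
   F_\sigma=\|\xx_\sigma\|^2+\sum_{\tau\ne\sigma}
   \frac{\|\xx_\sigma\otimes\yy_\tau-\yy_\sigma\otimes\xx_\tau\|^2}
        {b_\sigma-b_\tau}
\end{displaymath}
are the integrals of \cite{Liu,DH}. For distinct eigenvalues they are those of
Uhlenbeck. At infinity $\Phi=z^{-1}+2Hz^{-2}+O(z^{-3})$. Hence
$\sum F_\sigma=1$, the polynomial $R$ is monic of degree $2\ell+1$, and the
energy is an affine function of its roots,
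\begin{equation}\label{eqn:H}
   R(z)=\prod_{k=0}^{2\ell}(z-e_k)\,,\qquad
   H=\sum_{\sigma=0}^{\ell} b_\sigma-\frac12\sum_{k=0}^{2\ell}e_k \,.
\end{equation}
The spectral curve is $\zeta^2=-R(z)$. Let $\cE\subset\R^{2\ell+1}$ be the
polyhedron
\begin{displaymath}
   e_0\le b_0\le e_1\le e_2\le b_1\le\dots\le
   b_{\ell-1}\le e_{2\ell-1}\le e_{2\ell}\le b_\ell \,.
\end{displaymath}

\begin{lemma} {\em (Range of the branch points)} \label{lem:range}
   The root vectors that occur on $T^*S^n$ are exactly those $e\in\cE$ for
   which $R(b_\sigma)=0$ whenever $m_\sigma=1$. If $R$ has a multiple root,
   then at some point of the corresponding fibre a non-trivial combination of
   $\dee F_1,\dots,\dee F_\ell$ lies in the span of the $\dee (J_\sigma^2)$.
\end{lemma}

\begin{proof}
By \eqref{eqn:Phi} we have $R(b_\sigma)=A'(b_\sigma)^2J_\sigma^2$. To see that
$e\in\cE$ we may enlarge the blocks so that all $m_\sigma\ge2$, and by density
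we may assume that all $J_\sigma>0$. Then $f$ has a zero $u_i$ in
$(b_{i-1},b_i)$, and $R(u_i)\le0$ while $R(b_\sigma)>0$. This gives two roots in
each of these intervals and one more to the left of $b_0$.

Conversely, given $e\in\cE$, put $U=\prod_i(z-e_{2i-1})$ and
$W=\prod_\sigma(z-e_{2\sigma})$. By interlacing,
\begin{displaymath}
   \frac UA=\sum\frac{\alpha_\sigma}{z-b_\sigma}\,,\qquad
   \frac WA=1+\sum\frac{\gamma_\sigma}{z-b_\sigma}\,,\qquad
   \alpha_\sigma,\gamma_\sigma\ge0\,,\quad\sum\alpha_\sigma=1\,.
\end{displaymath}
Choose $\xx_\sigma\perp\yy_\sigma$ with $\|\xx_\sigma\|^2=\alpha_\sigma$ and
$\|\yy_\sigma\|^2=\gamma_\sigma$. For $m_\sigma=1$ this is possible because
$\alpha_\sigma\gamma_\sigma=R(b_\sigma)/A'(b_\sigma)^2=0$. At this point $g=0$
and $\Phi=UW/A^2$, as required.

A multiple root $s$ of $R$ is a common root of $U$ and $W$. If $s=b_\sigma$,
then $\xx_\sigma=\yy_\sigma=0$ and $\dee F_\sigma=0$ at the chosen point.
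Otherwise $f(s)=g(s)=w(s)=0$, so the differential of the function $\Phi(s)$
vanishes there. In both cases elimination of $F_0=1-\sum F_i$ leaves a relation
in which some $\dee F_i$ has a nonzero coefficient.
\end{proof}

\noindent
With $e_{2\ell+1}=+\infty$ we call $[e_{2\sigma},e_{2\sigma+1}]\ni b_\sigma$ the
{\em bands} and $[e_{2i-1},e_{2i}]$ the {\em gaps}. A gap is {\em closed} if it
is a single point, and {\em open} otherwise. By a {\em face} we mean a
relatively open face of $\cE$, the interior included. A face is
{\em admissible} if no band is a single point. Its multiple roots are then
double, and they are the closed gaps. A face on which all roots are simple is a
{\em chamber}.

On a given face a root is {\em fixed} if it equals some $b_\sigma$, and
{\em free} otherwise. The distinct free roots are co-ordinates on the face. An
admissible face has {\em type} $(p,q,r)$ if there are $p$ simple free roots with
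even index, $q$ simple free roots with odd index, and $r$ double free roots.

\subsection{Actions}

We list the actions in the order of the bands and gaps,
\begin{equation}\label{eqn:K}
   K_{2\sigma}=J_\sigma=\frac{\sqrt{R(b_\sigma)}}{|A'(b_\sigma)|}\,,\qquad
   K_{2i-1}=2I_i=\frac1\pi\int_{e_{2i-1}}^{e_{2i}}\sqrt{-\Phi(z)}\,\dee z \,.
\end{equation}
On the $i$th gap $-\Phi\le(z-e_0)/((z-b_{i-1})(b_i-z))$, so $K$ is continuous on
$\cE$ by dominated convergence. Mapping each open gap affinely to $[0,1]$ shows
that $K$ is analytic on every admissible face.

We rely on the following outcome of the separation of variables, see
\cite{DRVW} for distinct eigenvalues and
\cite[Proposition~4.6, Theorems~5.3 and~5.6]{DH} in general. Call a torus
{\em generic} if $R$ has simple roots and $J_\sigma>0$ whenever $m_\sigma\ge2$.
On such a torus the zero $u_i$ of $f$ oscillates in the $i$th gap, with
conjugate momentum $\frac12g(u_i)=\pm\frac12\sqrt{-\Phi(u_i)}$. The $I_i$ and
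the $J_\sigma$ with $m_\sigma\ge2$ are its action variables, up to a constant
invertible linear substitution. (Some cycles have to be doubled because
co-ordinates change sign along them.) If some $m_\sigma\ge3$ the system is
superintegrable, and these are generalised actions in the sense of
Nekhoroshev~\cite{Nekhoroshev}. A constant linear substitution affects none of
the properties considered below.

\begin{lemma} \label{lem:coordinates}
   On an admissible face the non-vanishing $K_k$ are local co-ordinates.
\end{lemma}

\begin{proof}
The polyhedron $\cE$ is the product of a half-line and $\ell$ triangles. Hence
the codimension of a face is the number of defining inequalities that are
equalities on it. We have $K_{2i-1}=0$ if and only if $e_{2i-1}=e_{2i}$. We have
$K_{2\sigma}=0$ if and only if $e_{2\sigma}=b_\sigma$ or
$e_{2\sigma+1}=b_\sigma$, and on an admissible face at most one of these two
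holds. So the number of non-vanishing actions equals the dimension $d$ of the
face.

Let $\delta$ be a tangent vector, acting as a derivative at fixed $z$. Then
$\delta R/R=N/Q$, where $Q$ is the product of $z-s$ over the $d$ distinct free
roots $s$, and $\deg N<d$. For the non-vanishing actions
\begin{displaymath}
   \delta K_{2\sigma}=\frac{K_{2\sigma}N(b_\sigma)}{2Q(b_\sigma)}\,,\qquad
   \delta K_{2i-1}=\frac1{2\pi}\int_{e_{2i-1}}^{e_{2i}}
   \sqrt{-\Phi}\,\frac NQ\,\dee z\,.
\end{displaymath}
The polynomial $Q$ has no zero inside an open gap. Thus $\delta K=0$ forces $d$
distinct zeros of $N$, whence $N=0$ and $\delta e=0$.
\end{proof}

\section{The Hessian of the Energy}
\label{sec:hessian}

In this section we work on an admissible face. On the upper half plane let
$\sqrt R=\prod\sqrt{z-e_k}$ with principal square roots. Its boundary values are
$(-1)^{\ell-\sigma}\sqrt{|R|}$ on the $\sigma$th band,
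$(-1)^{\ell-i}\,\ii\sqrt{|R|}$ on the $i$th gap, and
$(-1)^\ell\,\ii\sqrt{|R|}$ on $(-\infty,e_0)$. Therefore the function
\begin{displaymath}
   G(z)=\frac{\sqrt{R(z)}}{A(z)}=z^{-1/2}\left(1+Hz^{-1}+O(z^{-2})\right)
\end{displaymath}
is real on the bands and equals $-\ii\sqrt{-\Phi}$ on the rest of the real axis.
If $J_\sigma>0$ it has a simple pole at $b_\sigma$ with residue $J_\sigma$.

\subsection{Frequencies}

\begin{lemma} {\em (Quasi-momentum)} \label{lem:theta}
   There is a unique monic polynomial $P$ of degree $\ell$ that vanishes at the
   closed gaps and satisfies $\int P\,|R|^{-1/2}\dee z=0$ over each open gap.
   It has exactly one root $\lambda_i$ in the $i$th gap, which is an interior
   point if the gap is open. The function
   \begin{displaymath}
      \theta(z)=\int_{e_0}^z\frac{P(t)}{2\sqrt{R(t)}}\,\dee t
   \end{displaymath}
   is continuous on the closed upper half plane. It is real and increasing on
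   the bands. Inside each open gap, and on $(-\infty,e_0)$, its real part is
   constant and its imaginary part is positive. At infinity $\theta/\sqrt z$ is
   a convergent power series in $1/z$ with constant term $1$.
\end{lemma}

\begin{proof}
The $\ell$ conditions are linear. A real polynomial satisfying them has a zero
in every gap, in the interior if the gap is open, and the gaps are disjoint.
So the homogeneous problem in degree less than $\ell$ has only the zero
solution. This gives existence, uniqueness and the position of the roots.

The sign of $P$ inside the $\sigma$th band is $(-1)^{\ell-\sigma}$, so
$\theta'>0$ there. On an open gap $\theta'/\ii$ is real, positive to the left of
$\lambda_i$, negative to the right, and has integral zero. On $(-\infty,e_0)$ it
is negative. Finally, termwise integration gives the expansion at infinity up
to an additive constant. This constant is real because $\theta$ is real near
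$+\infty$, and imaginary because $\theta$ is imaginary near $-\infty$. Hence it
vanishes.
\end{proof}

\noindent
The coefficients of the linear system, and hence those of $P$, are analytic on
the face. They are also continuous on the set of all $e$ with simple roots. We
define
\begin{equation}\label{eqn:omega}
   \omega_{2\sigma}=\theta(b_\sigma)\,,\qquad
   \omega_{2i-1}=\theta(e_{2i-1})=\theta(e_{2i})\,,
\end{equation}
and for a simple free root
\begin{equation}\label{eqn:kappa}
   \kappa_k=-\frac{A(e_k)}{P(e_k)}\,.
\end{equation}

\subsection{Diagonal form}

By Lemma~\ref{lem:coordinates} the energy is locally a function of the
non-vanishing actions. We denote its Hessian with respect to them by $\Hess H$,
and regard it as a quadratic form on the tangent spaces of the face.

\begin{theorem} {\em (Hessian of the energy)} \label{thm:main}
   On an admissible face of type $(p,q,r)$ we have
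   $\dee H=\sum\omega_k\,\dee K_k$ and
   \begin{equation}\label{eqn:main}
      \Hess H=\frac14\sum_{e_k\ \mathrm{simple,\ free}}
      \frac{\dee e_k^2}{\kappa_k}\,,\qquad (-1)^k\kappa_k>0\,.
   \end{equation}
   In particular, at every point of the face the Hessian has exactly $p$
   positive, $q$ negative and $r$ zero eigenvalues.
\end{theorem}

\begin{proof}
Let $\delta,\delta'$ be tangent vectors to the face. Let $\varphi$ be either
$\theta$ or $\delta\theta$, and accordingly put $\varphi_k=\omega_k$ or
$\varphi_k=\delta\omega_k$. We apply the residue formula of
Appendix~\ref{app:residue} to $\psi=\varphi\,\delta'G$.

Inside the bands both factors are real. On $(-\infty,e_0)$ both are imaginary.
So $\im\psi=0$ on these intervals. Inside the $i$th gap
$\re\varphi=\varphi_{2i-1}$ and $\delta'G=-\ii\,\delta'\sqrt{-\Phi}$. Since
$\sqrt{-\Phi}$ vanishes at an endpoint that moves,
\begin{displaymath}
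   -\frac1\pi\int_{e_{2i-1}}^{e_{2i}}\im\psi\,\dee z
   =\varphi_{2i-1}\,\delta'K_{2i-1}\,.
\end{displaymath}
If $J_\sigma>0$, then $\psi$ has residue $\varphi_{2\sigma}\delta'K_{2\sigma}$
at $b_\sigma$.

It remains to examine the roots. At a double root, free or fixed, the factor
$z-s$ of $\sqrt R$ cancels against $P$. Both $\theta$ and $G$ are then analytic
in $z$ and in the parameters, and $\psi$ is bounded. Near a simple root
\begin{displaymath}
   \theta(z)=\theta(e_k)+\sqrt{z-e_k}\;\chi(z,e)
\end{displaymath}
with $\chi$ analytic. If the root is fixed, $\varphi$ is bounded and
$\delta'G=O(|z-e_k|^{-1/2})$, so there is no residue. If it is free, $G$ is
$\sqrt{z-e_k}$ times an analytic function, and
\begin{displaymath}
   \delta\theta=-\theta'(z)\,\delta e_k+O(1)\,,\qquad
   \delta'G=-\frac{G(z)\,\delta'e_k}{2(z-e_k)}+O(|z-e_k|^{1/2})\,.
\end{displaymath}
For $\varphi=\theta$ there is again no residue. For $\varphi=\delta\theta$ the
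identity $\theta'G=P/(2A)$ gives
\begin{displaymath}
   \psi=\frac{P(e_k)}{4A(e_k)}\,\frac{\delta e_k\,\delta'e_k}{z-e_k}
   +O(|z-e_k|^{-1/2})\,.
\end{displaymath}

At infinity $\delta'G=\delta'H\,z^{-3/2}+O(z^{-5/2})$. Thus
$\psi=\delta'H/z+O(z^{-2})$ for $\varphi=\theta$, and $\psi=O(z^{-2})$ for
$\varphi=\delta\theta$. In the two cases the residue formula reads
\begin{displaymath}
   \delta'H=\sum_k\omega_k\,\delta'K_k\,,\qquad
   0=\sum_k\delta\omega_k\,\delta'K_k
   -\sum_{e_k\ \mathrm{simple,\ free}}
   \frac{\delta e_k\,\delta'e_k}{4\kappa_k}\,.
\end{displaymath}
The first identity shows that $\omega_k=\partial H/\partial K_k$ for the
non-vanishing actions. Hence $\sum\delta\omega_k\,\delta'K_k$ is the value of
the Hessian on $(\delta,\delta')$, and the second identity is the formula
in~\eqref{eqn:main}.

For the signs we count roots. To the right of a simple free root $e_{2\sigma}$
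lie $\ell-\sigma$ roots of $P$ and $\ell-\sigma+1$ roots of $A$, so
$\kappa_{2\sigma}>0$. To the right of a simple free root $e_{2i-1}$ lie
$\ell-i+1$ roots of each, so $\kappa_{2i-1}<0$. As the distinct free roots are
co-ordinates, the last assertion follows from Sylvester's law of inertia.
\end{proof}

\begin{remark}
The relative equilibria with all $J_\sigma>0$ form the face on which all gaps
are closed and all roots are free. It has type $(1,0,\ell)$, and
$\theta=\sqrt{z-e_0}$. This is the Hessian of rank one behind the convexity
theorem of~\cite{DH}. Each gap that is opened trades one null direction for one
positive and one negative direction.
\end{remark}

\section{Non-degeneracy}
\label{sec:nondeg}

\subsection{The Kolmogorov condition}

If all $m_\sigma\le2$, the generic tori are Lagrangian. For $m_\sigma=2$ let
$L_\sigma=\det(\xx_\sigma,\yy_\sigma)$ be the signed angular momentum. The
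{\em Integral mapping} consists of the $n$ commuting functions
$F_1,\dots,F_\ell$ and $L_\sigma$, $m_\sigma=2$.

\begin{theorem} {\em (Kolmogorov condition)} \label{thm:Kolmogorov}
   For arbitrary multiplicities the Hessian of the energy with respect to the
   actions is non-degenerate on every generic torus. It has
   \begin{displaymath}
   \begin{aligned}
      p&=\#\{\sigma : m_\sigma\ge2 \text{ or } F_\sigma<0\}
      &&\text{positive and}\\
      q&=\#\{\sigma<\ell : m_\sigma\ge2 \text{ or } F_\sigma>0\}
      &&\text{negative eigenvalues.}
   \end{aligned}
   \end{displaymath}
   If all $m_\sigma\le2$, and in particular if the eigenvalues are distinct,
   the same holds at every regular value of the Integral mapping.
\end{theorem}

\begin{proof}
A generic torus belongs to a chamber, so Theorem~\ref{thm:main} applies with
$r=0$. If $m_\sigma\ge2$, the finite endpoints of the $\sigma$th band are free.
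If $m_\sigma=1$, then $b_\sigma$ is a simple root and
$F_\sigma=R'(b_\sigma)/A'(b_\sigma)^2\ne0$. For $F_\sigma>0$ it is the left
endpoint $e_{2\sigma}$ that is fixed, and for $F_\sigma<0$ the right endpoint
$e_{2\sigma+1}$. This gives $p$ and $q$.

Now let all $m_\sigma\le2$ and let $c_0$ be a regular value in the image. By
Lemma~\ref{lem:range} the roots of $R$ are simple, so they are analytic
functions of the value $c$ near $c_0$. The tori over $c_0$ are generic unless
the set $Z$ of those $\sigma$ with $m_\sigma=2$ and $L_\sigma(c_0)=0$ is
non-empty. In any case the Liouville--Arnold theorem provides smooth actions
near each such torus. Hence $\Hess H$ is a continuous quadratic form in $c$. It
is given by~\eqref{eqn:main} on the dense set where all $L_\sigma\ne0$.

For $\sigma\in Z$ let $e_k$ be the root that equals $b_\sigma$ at $c_0$. From
$R(b_\sigma)=A'(b_\sigma)^2L_\sigma^2$ we get $e_k-b_\sigma=L_\sigma^2v_\sigma$
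with $v_\sigma$ analytic and nonzero. Therefore, as $c\to c_0$,
\begin{displaymath}
   \frac{\dee e_k^2}{4\kappa_k}
   =-\frac{P(e_k)L_\sigma^2}{4A(e_k)}
   \left(2v_\sigma\,\dee L_\sigma+L_\sigma\,\dee v_\sigma\right)^2
   \;\longrightarrow\;
   -\frac{P(b_\sigma)v_\sigma}{A'(b_\sigma)}\,\dee L_\sigma^2\,.
\end{displaymath}
The coefficient is nonzero, because $P$ does not vanish at a simple root of
$R$. So at $c_0$ the Hessian is a sum, with nonzero coefficients, of the squares
of $n$ covectors: the $\dee L_\sigma$ with $\sigma\in Z$, and the differentials
of the roots that are free at $c_0$. If all of these vanish on a vector
$\delta$, then $\delta R=0$. By~\eqref{eqn:Phi} this gives $\delta F_\sigma=0$
for all $\sigma$ and $\delta L_\sigma=0$ also for $\sigma\notin Z$, so
$\delta=0$. Thus the Hessian is non-degenerate at $c_0$, and its signature is
that of the nearby generic tori.
\end{proof}

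\begin{remark}
For distinct eigenvalues there are $2^n$ chambers, labelled by the signs of
$F_0,\dots,F_{n-1}$, and they contain all regular values in the image. The
Hessian is negative definite where all these signs are positive, positive
definite where all are negative, and indefinite in the remaining chambers. When
all eigenvalues are multiple, the signature on the generic tori is always
$(\ell+1,\ell)$.
\end{remark}

\subsection{The iso-energetic condition}

The iso-energetic condition requires the restriction of $\Hess H$ to
$\ker\dee H$ to be non-degenerate. On a chamber we put
\begin{displaymath}
   D=\sum_{e_k\ \mathrm{free}}\kappa_k\,,\qquad
   t_{2\sigma}=b_\sigma-e_{2\sigma}\,,\qquad
   t_{2i-1}=e_{2i-1}-b_{i-1}\,.
\end{displaymath}
Thus $t_k$ is the length of the {\em half-band} between $e_k$ and the eigenvalue
in its band.

\begin{theorem} {\em (Iso-energetic condition)} \label{thm:isoenergetic}
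   On a chamber of positive dimension the iso-energetic condition holds exactly
   where $D\ne0$. It holds on the whole chamber if and only if $p=0$ or $q=0$.
   On every other chamber $D$ takes both signs.
\end{theorem}

\begin{proof}
By \eqref{eqn:H} and \eqref{eqn:main} the orthogonal complement of $\ker\dee H$
with respect to the Hessian is spanned by the vector $\delta e_k=-2\kappa_k$.
On this vector $\dee H$ takes the value $D$, which proves the first statement.
If $p=0$ or $q=0$, all terms of $D$ have the same sign.

Let $p,q>0$. Take $t_k=\sqrt\varepsilon$ for the free roots of one parity and
$t_k=\varepsilon$ for the free roots of the other. Below, $c$ and $C$ denote
positive constants independent of the small number $\varepsilon$. All gaps have
length at least $c$ and all bands have length at least $\varepsilon$. By
Lemma~\ref{lem:theta}, $\lambda_i$ is the barycentre of the $i$th gap for the
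weight
\begin{displaymath}
   \rho_i(z)=|R(z)|^{-1/2}\prod_{i'\ne i}|z-\lambda_{i'}|\,.
\end{displaymath}
On the middle third of the gap $\rho_i\ge c$. At distance $s$ from the nearer
endpoint $\rho_i\le C/\sqrt{s(s+\varepsilon)}$, so the total weight is at most
$C|\log\varepsilon|$. Hence $\lambda_i$ has distance at least
$c/|\log\varepsilon|$ from both endpoints, and
$c|\log\varepsilon|^{-\ell}\le|P(e_k)|\le C$. It follows that
\begin{displaymath}
   c\,t_k\le|\kappa_k|\le C\,t_k\,|\log\varepsilon|^{\ell}\,.
\end{displaymath}
The terms with $t_k=\sqrt\varepsilon$ therefore determine the sign of $D$, and
their parity was arbitrary.
\end{proof}

\subsection{The frequency mapping}

\begin{theorem} {\em (Frequency mapping)} \label{thm:frequency}
   On every chamber the frequencies $\omega_k$ of the non-vanishing actions
   define an analytic diffeomorphism onto an open set.
\end{theorem}

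\begin{proof}
By Theorem~\ref{thm:main} the mapping is a local diffeomorphism, so we have to
prove injectivity. Put $\omega_{-1}=0$ and $\nu_k=\omega_k-\omega_{k-1}$. This
is the increment of $\theta$ over the $k$th half-band, and it vanishes if $e_k$
is fixed. So if $K_{2\sigma}=0$, then $\omega_{2\sigma}$ equals a neighbour
$\omega_{2\sigma\pm1}$ that is determined by the chamber. Hence the frequencies
of the non-vanishing actions determine all the $\nu_k$. We use $t$ as
co-ordinates.

Consider two points $\hat t\ne t$ of the chamber with $\hat t_k\le t_k$ for all
$k$. We claim that
\begin{equation}\label{eqn:comparison}
   \hat\nu_k\ge\nu_k\quad\text{whenever }\hat t_k=t_k\,,\qquad
   \sum_k\hat\nu_k<\sum_k\nu_k\,.
\end{equation}
Let $\hat E\subset E$ be the two unions of bands. By Lemma~\ref{lem:theta} and
the reflection principle, $v=\im\theta$ extends by $v(\bar z)=v(z)$ to a
continuous function on $\C$ that is harmonic off $E$ and vanishes on $E$. The
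same holds for $\hat v$ and $\hat E$. The difference $\hat v-v$ is harmonic off
$E$ and tends to $0$ at infinity. On $E$ it is non-negative and not identically
zero. By the maximum principle, $\hat\theta-\theta$ has positive imaginary part
in the upper half plane. As it is real on $\hat E$, it is strictly increasing on
each band of $\hat E$. This gives the first part of~\eqref{eqn:comparison}.
Since $\hat\theta-\theta$ increases to $0$ on $[b_\ell,\infty)$, we also get
$\hat\theta(b_\ell)<\theta(b_\ell)$, which is the second part.

Now let $t\ne t'$ be arbitrary points of the chamber, labelled so that
$X=\{k:t_k>t'_k\}$ is non-empty. The componentwise minimum $\hat t$ of $t$ and
$t'$ lies in the same chamber. It agrees with $t'$ on $X$ and with $t$ outside
$X$. Comparing it with $t'$ and with $t$ by means of~\eqref{eqn:comparison}
yields
\begin{displaymath}
   \sum_{k\in X}\nu'_k\le\sum_{k\in X}\hat\nu_k<\sum_{k\in X}\nu_k\,.
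\end{displaymath}
Hence $\nu\ne\nu'$.
\end{proof}

\section{Convexity}
\label{sec:convexity}

\subsection{The Casimir mapping}

Let $\cJ$ be the cone of all $j\in[0,\infty)^{\ell+1}$ with $j_\sigma=0$
whenever $m_\sigma=1$. On $\cJ$ define
\begin{equation}\label{eqn:hc}
   h_c(j)=\max_{\beta\le b_0}\left(\frac\beta2
   +\sum_{\sigma=0}^{\ell}j_\sigma\sqrt{b_\sigma-\beta}\right).
\end{equation}
As a maximum of affine functions, $h_c$ is convex.

\begin{theorem} {\em (Convexity at all energies)} \label{thm:casimir}
   For arbitrary multiplicities the image of $(H,J)$ is the convex set
   $\{(h,j):j\in\cJ,\ h\ge h_c(j)\}$. In particular, $J$ maps every energy
   surface $H=h$ onto the convex set $\cC_h=\{j\in\cJ:h_c(j)\le h\}$. For
   $2h>b_\ell$ the simplex
   $\Sigma_h=\{j\in\cJ:\sum j_\sigma/\sqrt{2h-b_\sigma}\le1\}$ satisfies
   \begin{displaymath}
      \Sigma_h\subseteq\cC_h\subseteq(1-\epsilon^2)^{-1/2}\,\Sigma_h\,,\qquad
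      \epsilon=\frac{b_\ell-b_0}{4h-b_0-b_\ell}\,.
   \end{displaymath}
\end{theorem}

\begin{proof}
For $\beta\le b_0$ we have
\begin{equation}\label{eqn:AMGM}
   H-\frac\beta2=\frac12\sum\left(\|\yy_\sigma\|^2
   +(b_\sigma-\beta)\|\xx_\sigma\|^2\right)
   \ge\sum J_\sigma\sqrt{b_\sigma-\beta}\,,
\end{equation}
so $H\ge h_c(J)$. Given $j\in\cJ$, let $\beta$ be a maximiser
in~\eqref{eqn:hc}. If $\beta<b_0$, then $\sum j_\sigma/\sqrt{b_\sigma-\beta}=1$.
Choose $\xx_\sigma\perp\yy_\sigma$ with
\begin{displaymath}
   \|\xx_\sigma\|^2=\frac{j_\sigma}{\sqrt{b_\sigma-\beta}}\,,\qquad
   \|\yy_\sigma\|^2=j_\sigma\sqrt{b_\sigma-\beta}\,.
\end{displaymath}
If $\beta=b_0$, then $j_0=0$ and
$\sum_{\sigma\ge1}j_\sigma/\sqrt{b_\sigma-b_0}\le1$. Make the same choice for
$\sigma\ge1$, put $\yy_0=0$, and choose $\xx_0$ so that $\|\xx\|=1$. In both
cases $J=j$ and equality holds in~\eqref{eqn:AMGM}, so $H=h_c(j)$.

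The energy can be raised continuously to any larger value without changing $J$.
If two blocks of $\xx$ are nonzero, add to $\yy$ a multiple of a nonzero
combination of these blocks that is orthogonal to $\xx$. Otherwise some
$\xx_\tau$ vanishes, and we may change $\yy_\tau$ at will.

The nonzero vertices of $\Sigma_h$ are the values of $J$ on the orbits of energy
$h$ inside a single eigenspace, and $0\in\cC_h$. By convexity
$\Sigma_h\subseteq\cC_h$. For the other inclusion take $\beta=b_0+b_\ell-2h$ and
put $M=h-\beta/2$. Then
\begin{displaymath}
   (b_\sigma-\beta)(2h-b_\sigma)
   =M^2-\left(b_\sigma-\tfrac12(b_0+b_\ell)\right)^2\ge M^2(1-\epsilon^2)\,,
\end{displaymath}
and the claim follows from $\sum j_\sigma\sqrt{b_\sigma-\beta}\le M$.
\end{proof}

\subsection{Further actions}

From now on all $m_\sigma\ge2$, as in \cite[Section~6.2]{DH}, so that all of
$\cE$ occurs. For $S\subseteq\{1,\dots,\ell\}$ let $\cC_h^S$ be the image of
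$\{H\le h\}$ under the mapping $(J,(I_i)_{i\in S})$. Thus
$\cC_h^\emptyset=\cC_h$. Let $\cF_S$ be the face on which all $J_\sigma>0$ and
exactly the gaps with $i\in S$ are open. It has type $(|S|+1,|S|,\ell-|S|)$.
The union $\cE_+$ of these faces is the part of $\cE$ where all $J_\sigma>0$.

\begin{lemma} \label{lem:global}
   The mapping $(J,I)$ is a homeomorphism from $\cE_+$ onto
   $(0,\infty)^{\ell+1}\times[0,\infty)^\ell$, and a diffeomorphism from each
   $\cF_S$ onto the corresponding open orthant. In these co-ordinates $H$ is
   strictly increasing in each variable.
\end{lemma}

\begin{proof}
The residue formula for $\psi=G/\sqrt{z-e_0}$ gives, on $\cE_+$,
\begin{displaymath}
   1=\sum_\sigma\frac{J_\sigma}{\sqrt{b_\sigma-e_0}}
   +\frac1\pi\sum_i\int_{e_{2i-1}}^{e_{2i}}\sqrt{\frac{-\Phi}{z-e_0}}\,\dee z
   \le\frac{\sum K_k}{\sqrt{b_0-e_0}}\,.
\end{displaymath}
So $e$ is bounded when $K$ is. As $K$ is continuous on $\cE$, the mapping
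$(J,I)$ is proper. The pre-image of the open orthant belonging to $S$ is
$\cF_S$. There the mapping is a proper local diffeomorphism by
Lemma~\ref{lem:coordinates}, hence a covering of a convex set by a connected
one, hence a diffeomorphism. Altogether $(J,I)$ is a proper continuous
bijection, and so a homeomorphism. Monotonicity follows from
$\partial H/\partial K_k=\omega_k>0$ on each face, together with continuity.
\end{proof}

\noindent
The minimum of $H$ is $b_0/2$, and the maximum of the potential is $b_\ell/2$.

\begin{theorem} {\em (Range of convexity)} \label{thm:sharp}
   Let all $m_\sigma\ge2$ and $2h>b_0$. The set $\cC_h^S$ is convex if and only
   if either $S=\emptyset$, or $\ell=1$ and $2h\le b_1$.
\end{theorem}

\begin{proof}
The case $S=\emptyset$ is Theorem~\ref{thm:casimir}, so let $S\ne\emptyset$. By
Lemma~\ref{lem:global} the part of $\cC_h^S$ in the open orthant is the set
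$\{H\le h\}$ in $\cF_S$, written in action co-ordinates. If it is convex, then
$\Hess H$ is non-negative on $\ker\dee H$ at every point of $\cF_S$ with $H=h$.
Such points exist, because by~\eqref{eqn:H} the energy takes all values greater
than $b_0/2$ on $\cF_S$.

Let $\ell\ge2$, and choose $i\in S$ and $i'\ne i$. If $i'\in S$, take
$\delta e_{2i-1}=1$ and $\delta e_{2i'-1}=-1$. If $i'\notin S$, take
$\delta e_{2i-1}=2$ and $\delta e_{2i'-1}=\delta e_{2i'}=-1$. Leave all other
roots unchanged. In both cases $\delta H=0$, while the Hessian is negative on
$\delta$ by Theorem~\ref{thm:main}. So $\cC_h^S$ is not convex.

Let $\ell=1$. By a shift and a scaling we may assume $b_0=0$ and $b_1=1$. Then
\begin{displaymath}
   2H=2-e_0-e_1-e_2\,,\qquad \kappa_k=\frac{e_k(1-e_k)}{e_k-\lambda}\,,\qquad
   \lambda=\lambda_1\,.
\end{displaymath}
The Hessian has signature $(2,1)$. On the vector $\delta e_k=-2\kappa_k$, which
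spans the orthogonal complement of $\ker\dee H$, it takes the value
$D=\kappa_0+\kappa_1+\kappa_2$. Hence its restriction to $\ker\dee H$ is
positive definite if $D<0$ and indefinite if $D>0$.

If $2h>1$, fix $e_2\in(0,1)$ with $e_2>2-2h$, and let $e_1\to0$ along $H=h$.
The roots stay distinct in the limit, so $\kappa_1\to0$ while $\kappa_0$ and
$\kappa_2$ have positive limits. Thus $D>0$ somewhere on $H=h$, and $\cC_h^S$ is
not convex.

If $2h\le1$, consider a point of $\cF_S$ with $H=h$ and write $t=-e_0$, $a=e_1$
and $c=1-e_2$. Then $0<t\le a-c$ and $a+c<1$. The point $\lambda$ is the
barycentre of the gap for the weight $((z-e_1)(e_2-z))^{-1/2}(z-e_0)^{-1/2}$.
The first factor is symmetric and the second is decreasing, so
$2\lambda<e_1+e_2=1+a-c$. In particular $e_2-\lambda>\lambda-a$, and
\begin{displaymath}
   \kappa_1+\kappa_2<\frac{c(1-c)-a(1-a)}{\lambda-a}
   =-\frac{(a-c)(1-a-c)}{\lambda-a}\,.
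\end{displaymath}
Since $\lambda<1$,
\begin{displaymath}
   \kappa_0=\frac{t(1+t)}{t+\lambda}<\frac t\lambda\le\frac{a-c}{\lambda}\,.
\end{displaymath}
Adding the two estimates gives
\begin{displaymath}
   D<\frac{(a-c)\left(\lambda(a+c)-a\right)}{\lambda(\lambda-a)}\,.
\end{displaymath}
The right hand side is negative, because
\begin{displaymath}
   2\lambda(a+c)<(1+a-c)(a+c)<(a+c)+(a-c)=2a\,.
\end{displaymath}

By Lemma~\ref{lem:global} and Theorem~\ref{thm:casimir} we have
$H(j,0)=h_c(j)$. Moreover $H(j,I_1)\to\infty$ as $I_1\to\infty$, since the
sublevel sets of $H$ are compact. So in the open orthant $\cC_h^S$ is the region
$0<I_1\le\phi(j)$ over the convex set $\{j_0,j_1>0,\ h_c(j)<h\}$, where $\phi$
is defined by $H(j,\phi(j))=h$. As $D<0$ and $\partial H/\partial I_1>0$, the
Hessian of $\phi$ is negative definite, and the region is convex. Finally, the
compact polytope $\{e\in\cE:H\le h\}$ is the closure of its interior, and $K$ is
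continuous on it. Hence $\cC_h^S$ is the closure of this convex region.
\end{proof}

\begin{remark}
Where the Hessian is definite on $\ker\dee H$ the energy is quasi-convex (up to
sign), which is the usual hypothesis for Nekhoroshev estimates. This covers the
two definite chambers of the system with distinct eigenvalues, and all generic
tori with $2H\le b_1$ in the case $\ell=1$ of Theorem~\ref{thm:sharp}. We have
not decided whether the weaker condition of steepness holds on all generic tori.
\end{remark}

\appendix

\section{A Residue Formula}
\label{app:residue}

Let $\psi$ be holomorphic in the upper half plane and continuous up to the real
axis, except at finitely many real points $s$. Suppose that
\begin{displaymath}
   \psi(z)=\frac{r_s}{z-s}+O(|z-s|^{-1/2})\quad(z\to s)\,,\qquad
   \psi(z)=\frac{r_\infty}{z}+O(|z|^{-2})\quad(z\to\infty)
\end{displaymath}
with real $r_s$ and $r_\infty$. Then $\im\psi$ is integrable on the real axis
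and
\begin{displaymath}
   r_\infty=\sum_s r_s-\frac1\pi\int_{\R}\im\psi(z)\,\dee z\,.
\end{displaymath}
To see this, integrate $\psi$ along the boundary of a large half disc, indented
at the points $s$. In the limit the large arc contributes $\ii\pi r_\infty$ and
the indentation at $s$ contributes $-\ii\pi r_s$. The formula is the imaginary
part of Cauchy's theorem.

\end{document}
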